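\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\CP}{{\mathbb{CP}}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\ical}{\mathcal I}
\newcommand{\ocal}{\mathcal O}
\newcommand{\bcal}{\mathcal B}
\newcommand{\Nc}{\mathcal N^{\rm crit}}
\newcommand{\FS}{{\rm FS}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\sym}{\operatorname{Sym}}
\newcommand{\wt}{\widetilde}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\pa}{\partial}

\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{cor}[theo]{{\sc Corollary}}
\newtheorem{lem}[theo]{{\sc Lemma}}
\newtheorem{prop}[theo]{{\sc Proposition}}
\newenvironment{rem}{\medskip\noindent{\it Remark:\/} }{\medskip}
\newenvironment{defin}{\medskip\noindent{\it Definition:\/} }{\medskip}

\title[Uniform asymptotics and minimizing metrics]
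{Critical points of random holomorphic sections: uniform asymptotics and minimizing metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(L,h)$ be a positive line bundle over a compact K\"ahler manifold of dimension $m$. We prove a three-term formula for the expected number of critical points of Morse index $q$ of a Gaussian random holomorphic section of $L^N$, with an error controlled by four derivatives of $h$. Its third term is a constant $\beta_{2q}(m)$ times an explicit nonlocal quadratic form in the scalar curvature, which tends to the Calabi functional when $h$ is fixed. We show that $\beta_{2q}(m)>0$ for all $m$ and $q$, as conjectured by Douglas, Shiffman and Zelditch. The quadratic form is positive on curves, but for large $N$ it is indefinite in every dimension $m\ge2$. It follows that in these dimensions suitable metrics depending on $N$ lower the expected number of critical points of every index by a fixed proportion, even in comparison with a Calabi extremal metric. On $\CP^1$, the Fubini--Study metric is a local minimizer in each degree $N\ge 2$.
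\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Critical points of holomorphic sections relative to a Chern connection model the supersymmetric vacua of string theory. Their statistics were studied by Douglas, Shiffman and Zelditch in \cite{DSZ1,DSZ2}. The second of these papers asks which Hermitian metrics on an ample line bundle give the fewest critical points on average, and relates the question to Calabi's functional by fixing the metric and letting the degree grow. In this article we complete that analysis for every Morse index. We also allow the metric to vary with the degree, and find that in dimension at least two the answer changes.

Let $M$ be a compact connected complex manifold of dimension $m$, and let $P(M,L)$ be the set of smooth positively curved metrics on an ample line bundle $L\to M$. For $h\in P(M,L)$ and a local frame $e_L$ we write $|e_L|_h^2=e^{-K}$, $g_{j\bar k}=\pa_j\bar\pa_kK$, and
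$$\om_h=\tfrac i2\pa\bar\pa K,\qquad dV_h=\frac{\om_h^m}{m!},\qquad
\Box_h=-\sum g^{j\bar k}\pa_j\bar\pa_k,\qquad \rho_h=\Box_h\log\det g .$$
Thus $\Box_h\ge0$ and $\rho_h$ is the scalar curvature. We give $H^0(M,L^N)$ the standard Gaussian measure of the $L^2$ inner product defined by $h^N$ and $dV_h$. For $m\le q\le 2m$, let $\Nc_{N,q,h}$ be the expected number of critical points of $\log|s|_{h^N}$ of Morse index $q$. No other indices occur.

By \cite[Cor.~1.4]{DSZ2}, for each fixed $h$,
\begin{equation}\label{DSZ}
\Nc_{N,q,h}=T_q(N)+\beta_{2q}(m)\,N^{m-2}\int_M\rho_h^2\,dV_h+O_h(N^{m-3}).
\end{equation}
Here $T_q(N)=n_q(m)\,c_1(L)^mN^m+\cdots$, with $n_q(m)>0$, is a universal linear combination of the Chern numbers
\begin{equation}\label{chern}
c_1(L^N)^m,\quad c_1(M)c_1(L^N)^{m-1},\quad c_1(M)^2c_1(L^N)^{m-2},\quad c_2(M)c_1(L^N)^{m-2},
\end{equation}
the last two being absent if $m=1$. It was conjectured in \cite{DSZ2} that every $\beta_{2q}(m)$ is positive, and this was checked by computer for $m\le5$. Baugher \cite{Ba} proved in all dimensions that $\beta_{2q}(m)>0$ for $q=m$ and that $\sum_q\beta_{2q}(m)>0$. He left the other individual indices open.

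The expansion \eqref{DSZ} compares two fixed metrics. To minimize over metrics in a given degree one needs a formula that is uniform in $h$. We measure the size of $h$ as follows.

\begin{defin}
A metric $h$ is {\it $A$-regular} if every point of $M$ is the center of a holomorphic chart onto the ball $\{|z|<A^{-1/2}\}$, with a frame in which $K=|z|^2+\eta$, where $\eta=O(|z|^4)$ and all fourth derivatives of $\eta$ are bounded by $A$.
\end{defin}

Every $h\in P(M,L)$ is $A$-regular for some $A$. One value of $A$ serves for any {\it $C^4$-bounded family}, by which we mean a family with $\log (h/h_0)$ bounded in $C^4$ and $\om_h\ge c\,\om_{h_0}$, for some $h_0\in P(M,L)$ and $c>0$ (Lemma~\ref{regular}). Define entire functions
$$\kappa(\la)=(1+\la)e^{-\la},\qquad \chi(\la)=\frac{1-\kappa(\la)}{\la^2},$$
\begin{equation}\label{Q}
Q_m(\la)=\kappa^2+2(m+3)\,\la\kappa\chi+(m+2)(m+3)\,\la(2\la-m-1)\,\chi^2 .
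\end{equation}
The function $Q_m$ is bounded and Lipschitz on $[0,\infty)$, and $Q_m(0)=1$. Our main result is:

\begin{theo}\label{MAIN}
There is a constant $C_m$, depending only on $m$, such that for every $A$-regular $(L,h)\to M$, every $N\ge C_mA$ and $m\le q\le2m$,
$$\left|\Nc_{N,q,h}-T_q(N)-\beta_{2q}(m)N^{m-2}\!\int_M\rho_h\,Q_m\Big(\frac{\Box_h}N\Big)\rho_h\,dV_h\right|
\le C_m\,A^3N^{m-3}c_1(L)^m .$$
\end{theo}

The proof also determines the coefficient. Let ${\bf S}_{m,k}$ be the set of pairs $(H,x)\in\sym(m,\C)\times\C$ for which $2HH^*-|x|^2I$ has $k$ negative eigenvalues. Let $dH$ be Lebesgue measure for the norm $\|H\|^2=\tr HH^*$.

\begin{theo}\label{BETA}
For all $m\ge1$ and $m\le q\le 2m$,
$$\beta_{2q}(m)=\frac{\pi^{-\binom{m+2}2}}{(m+1)(m+2)(m+3)}
\int_{{\bf S}_{m,q-m}}\!\!|x|^2\left|\det(2HH^*-|x|^2I)\right|e^{-\|H\|^2-|x|^2}dH\,dx .$$
In particular, $\beta_{2q}(m)>0$.
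\end{theo}

This identity was conjectured by Baugher on the basis of computations for $m\le5$. It is recorded, up to a normalizing factor, in \cite[Appendix~2]{DSZ2}. It settles Conjecture~1.5 of \cite{DSZ2}, in which ties must be allowed, as in \cite{Ba}, because constant multiples of $h$ and automorphisms of $(M,L)$ do not change the count.

\begin{cor}\label{CONJ}
Fix any $q$ with $m\le q\le2m$. A metric $h$ minimizes $\int_M\rho_h^2\,dV_h$ on $P(M,L)$ if and only if, for each $h'\in P(M,L)$, we have $\Nc_{N,q,h}\le\Nc_{N,q,h'}$ for all large $N$.
\end{cor}

One might now expect the minimizers in degree $N$ to approach an extremal metric. However, while $Q_1$ is positive on $[0,\infty)$, we have $Q_m(\frac12)<0$ for every $m\ge2$ (Lemma~\ref{sign}). In these dimensions, curvature oscillating with a suitable wavelength of order $N^{-1/2}$ reduces the expected count. Theorem~\ref{MAIN} shows that this affects even the leading term.

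\begin{theo}\label{LEAD}
For each $m\ge2$ there is $\delta_m>0$ with the following property. Given any $(M,L)$ of dimension $m$ and $h\in P(M,L)$, there are $h_N\in P(M,L)$, with $h_N\to h$ in $C^1$ and $\frac12\om_h\le\om_{h_N}\le2\om_h$, such that for all large $N$
$$\Nc_{N,q,h_N}\le(1-\delta_m)\,\Nc_{N,q,h},\qquad m\le q\le 2m .$$
Hence $\ \limsup_{N}N^{-m}\inf_{h'\in P(M,L)}\Nc_{N,q,h'}\le(1-\delta_m)\,n_q(m)\,c_1(L)^m$.
\end{theo}

By Theorem~\ref{MAIN}, the universal leading coefficient $n_q(m)$ persists along every sequence of $o(N)$-regular metrics. The $h_N$ we construct are $O(N)$-regular, so this range is sharp for $m\ge2$.

We can also locate the regularity at which Corollary~\ref{CONJ} ceases to be uniform. We call $h_*\in\bcal$ {\it uniformly minimal} on a family $\bcal$ if
$$\Nc_{N,q,h_*}-\inf_{h\in\bcal}\Nc_{N,q,h}=o(N^{m-2}).$$

\begin{theo}\label{UNIF}
Suppose that $h_*$ minimizes Calabi's functional, and let $\bcal\ni h_*$ be a $C^4$-bounded family. Then for every $q$:
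\begin{enumerate}
\item[(i)] if $m=1$, then $h_*$ is uniformly minimal on $\bcal$;
\item[(ii)] the same holds in all dimensions if $\bcal$ is precompact in $C^4$;
\item[(iii)] it fails if $m\ge2$ and $\bcal$ contains a $C^4$ neighborhood of $h_*$ in $P(M,L)$.
\end{enumerate}
\end{theo}

On the Riemann sphere we obtain a minimizing property with no error term.

\begin{theo}\label{SPHERE}
For each $N\ge2$, the Fubini--Study metric has a $C^2$ neighborhood in $P(\CP^1,\ocal(1))$ on which $\Nc_{N,q,h}\ge\Nc_{N,q,h_\FS}$ for $q=1,2$. Equality holds there only if $\om_h$ has constant curvature.
\end{theo}

We do not determine the infimum in Theorem~\ref{LEAD}, and we do not know whether the minimum in Theorem~\ref{SPHERE} is global.

The paper is arranged as follows. In \S\ref{s-density} we rewrite the Kac--Rice formula of \cite{DSZ1} in terms of the Bergman metric and reduce its second-order part to four constants. The case of $\CP^1$ is treated in \S\ref{s-sphere}. In \S\ref{s-asymp} we estimate the Szeg\H o kernel by Tian's method of peak sections \cite{Ti}. Uniform estimates for Bergman metrics under curvature bounds were obtained in this way by Zhou \cite{Zh}; here we need the first correction term explicitly. It involves the heat operator, whose relation to the Berezin transform is classical in flat space and was studied on manifolds by Donaldson and Liu--Ma (see \cite{LM}).

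The four constants are evaluated in \S\ref{s-coeff}. The guiding observation is that the Kac--Rice integrand for a fixed index is the function shown to be quasiconvex by \v Sver\'ak \cite{Sv}. Its second derivative in a rank-one direction is a positive measure carried by the degenerate Hessians. We show that all four constants are explicit multiples of the mass of one such measure. The remaining results on minimization are proved in \S\ref{s-min}.

\section{Background}\label{s-back}

\subsection{Regular metrics}
If $h$ is $A$-regular, dilating the charts by $\sqrt N$ shows that $h^N$ is $(A/N)$-regular. Passing from $h$ to $h^N$ divides $\rho$ and $\Box$ by $N$ and multiplies $dV$ by $N^m$. It therefore suffices to prove Theorem~\ref{MAIN} for $N=1$ and $A=\ep$ small. We shall use the following criterion.

\begin{lem}\label{regular}
Suppose that each point is the center of a chart onto $\{|z|<r\}$, with a frame in which $(K_{j\bar k}(0))\ge\Lambda^{-1}I$ and $|D^jK|\le\Lambda r^{2-j}$ for $j=2,3,4$. Then $h$ is $Cr^{-2}$-regular, where $C=C(m,\Lambda)$.
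\end{lem}

\begin{proof}
Replacing the function $K$ by $r^{-2}K(rz)$, we may take $r=1$. A change of frame removes the pluriharmonic part of the cubic Taylor polynomial. A linear substitution makes the quadratic part $|z|^2$. A substitution $z\mapsto z+(\text{quadratic})$ then removes the terms of types $(2,1)$ and $(1,2)$. The coefficients of these substitutions are bounded in terms of $m$ and $\Lambda$. So on a ball of radius $c(m,\Lambda)$ they define a chart, in which the new potential has bounded fourth derivatives.
\end{proof}

\subsection{The Szeg\H o kernel}
Let $\{f_je_L\}$ be an orthonormal basis of $H^0(M,L)$, and put
$$F(z,\bar z')=\sum f_j(z)\overline{f_j(z')},\qquad \wt K=\log\big(\pi^mF(z,\bar z)\big),\qquad \psi=\wt K-K .$$
We assume that the global sections span all $2$-jets at every point. Then $\psi$ is a smooth function on $M$, and the Bergman metric $\wt\om=\frac i2\pa\bar\pa\wt K$ is a K\"ahler form cohomologous to $\om_h$. We write $d\wt V$, $\wt\rho$ and $R$ for its volume form, scalar curvature and curvature tensor. In an $\wt\om$-unitary frame, using the covariant derivative of $\wt\om$, we set
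\begin{equation}\label{tensors}
p=(\psi_j),\qquad S=(\psi_{;jk}),\qquad W=(\psi_{j\bar k}).
\end{equation}

Under this assumption the Kac--Rice formula holds \cite{DSZ1}. Write $\nabla s=\sum G_j\,dz_j\otimes e_L$ and $G=(G_1,\dots,G_m)$. The expected density of critical points of index $q$ at $z$ is the probability density of $G(z)$ at $0$, multiplied by the conditional expectation of $|\det_{\mathbb R}DG(z)|\,{\bf 1}_{\{\text{index}=q\}}$ given $G(z)=0$.

\section{An intrinsic formula for the density of critical points}\label{s-density}

For $Z\in\sym(m,\C)$ and $Y$ Hermitian, consider the real quadratic form
$$X(v)=\operatorname{Re}\sum Z_{jk}v_jv_k-\sum Y_{jk}v_j\bar v_k$$
on $\C^m$, regarded as a real symmetric matrix of size $2m$. We put
$$\mathcal G_q(Z,Y)=|\det X|\;{\bf 1}_{\{\operatorname{index}X=q\}}.$$
If $Y=I$ and $x_j$ are the eigenvalues of $ZZ^*$, the eigenvalues of $X$ are $-1\pm\sqrt{x_j}$. Hence $\det X=\prod(1-x_j)$, and the index is $m+\#\{j:x_j<1\}$.

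Let $H$ be the centered complex Gaussian symmetric matrix with
\begin{equation}\label{cov}
\E\,H_{jk}\overline{H_{ln}}=\delta_{jl}\delta_{kn}+\delta_{jn}\delta_{kl}-R_{j\bar lk\bar n},
\end{equation}
and define
\begin{equation}\label{Phi}
\Phi_q(R,p,S,W)=\frac1{\pi^m}\int_0^\infty t^me^{-t(1+|p|^2)}\;
\E\,\mathcal G_q\big(t^{-1/2}H+S-p\otimes p,\ I-W\big)\,dt .
\end{equation}

\begin{lem}\label{density}
We have $\Nc_{1,q,h}=\int_M\Phi_q(R,p,S,W)\,d\wt V$. The function $\Phi_q$ is ${\rm U}(m)$-invariant, and it is smooth where \eqref{cov} and $I-W$ are positive definite.
\end{lem}

\begin{proof}
At a given point choose a frame with $\pi^mF(z,0)=1$, and Bochner coordinates for $\wt\om$. Then
$$\log\pi^mF(z,\bar z')=z\cdot\bar z'-\tfrac14\sum R_{j\bar lk\bar n}z_jz_k\bar z'_l\bar z'_n+\cdots,$$
where the omitted terms have total degree at least five, and degree at least two in each of $z$ and $\bar z'$. Write $\pi^{m/2}s=fe_L$. It follows that $x=f(0)$, $\xi=\pa f(0)$ and $H=\pa^2f(0)$ are independent, that $x$ and $\xi$ are standard, and that $H$ has covariance \eqref{cov}.

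Since $\pa K(0)=-p$, the critical point equation at $0$ is $\xi+xp=0$. When it holds, the quadratic Taylor term of $\log|f|^2-K$ is the form $X$ with $Z=H/x+S-p\otimes p$ and $Y=I-W$. The Jacobian of $\pa f-f\pa K$ is then $|x|^{2m}|\det X|$. The density of $\xi$ at $-xp$ is $\pi^{-m}e^{-|x|^2|p|^2}$. Integrating over $x$, with $t=|x|^2$, gives \eqref{Phi}.

Invariance is clear. By homogeneity, $t^m$ times the expectation in \eqref{Phi} equals $\E\,\mathcal G_q(H+\sqrt t(S-p\otimes p),\sqrt t(I-W))$. A linear change of $v$, depending smoothly on $W$, turns $I-W$ into $I$ and multiplies $\mathcal G_q$ by a smooth factor. The parameters then enter the expectation only through the mean and covariance of a nondegenerate Gaussian. Its derivatives are locally bounded by polynomials in $t$, so we may differentiate under the integral.
\end{proof}

We now expand $\Phi_q$ at the origin. Write $r$ for the scalar contraction of $R$, and $w=\tr W$. Invariant polynomials for ${\rm U}(m)$ are linear combinations of complete contractions. So the linear Taylor term is a combination of $r$ and $w$, and the quadratic term is a combination of
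\begin{equation}\label{groups}
r^2,\ |\Ric|^2,\ |R|^2;\qquad rw,\ \langle\Ric,W\rangle;\qquad w^2,\ |W|^2,\ |S|^2;\qquad |p|^2 .
\end{equation}
Let $a$, $b$, $c$ and $-d$ be the sums of the coefficients in these four groups. To find them, restrict $\Phi_q$ to tensors whose only nonzero components are $R_{1\bar11\bar1}=r$, $W_{11}=w$, $S_{11}$ and $p_1$. (For $R$, this is the test case $\CP^1\times E^{m-1}$ of \cite{DSZ2}.) At the origin,
\begin{equation}\label{abc}
a=\tfrac12\pa_r^2\Phi_q,\qquad b=\pa_r\pa_w\Phi_q,\qquad
c=\big(\tfrac12\pa_w^2+\pa_{S_{11}}\pa_{\bar S_{11}}\big)\Phi_q .
\end{equation}

\begin{lem}\label{second}
Suppose that $|R|+|p|+|S|+|W|\le\delta$ on $M$, with $\delta$ small in terms of $m$. Then
$$\Nc_{1,q,h}=T+\int_M\big(a\,\wt\rho^{\,2}+b\,\wt\rho\,w+c\,w^2-d\,|p|^2\big)\,d\wt V+O_m\big(\delta^3c_1(L)^m\big),$$
where $T$ is a universal combination of the Chern numbers \eqref{chern} with $N=1$.
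\end{lem}

\begin{proof}
Integrate the Taylor expansion. The constant term and $r=\wt\rho$ give the first two Chern numbers, and $\int w=0$.

For $m\ge2$, real $(1,1)$-forms $\alpha,\alpha'$ with matrices $B,B'$ satisfy
$$(\tr B\,\tr B'-\langle B,B'\rangle)\,\wt\om^m=m(m-1)\,\alpha\wedge\alpha'\wedge\wt\om^{m-2}.$$
As $W$ is the matrix of an exact form, $\int|W|^2=\int w^2$ and $\int\langle\Ric,W\rangle=\int\wt\rho\,w$. The integrals of $\wt\rho^{\,2}-|\Ric|^2$ and $|\Ric|^2-|R|^2$ are universal multiples of $c_1(M)^2c_1(L)^{m-2}$ and $(c_1(M)^2-2c_2(M))c_1(L)^{m-2}$, respectively (see \cite[\S5.2]{DSZ2}). For $m=1$ these four differences vanish pointwise.

Finally, Bochner's formula gives
\begin{equation}\label{bochner}
\int_M|S|^2d\wt V=\int_M\big(w^2-\Ric(p,\bar p)\big)\,d\wt V,
\end{equation}
and $\Ric(p,\bar p)=O(\delta^3)$.
\end{proof}

The following proposition is proved in \S\ref{s-coeff}. Note that the ratios of the four constants do not depend on $q$.

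\begin{prop}\label{constants}
The constant $d$ is $\pi^{-\binom{m+2}2}$ times the integral in Theorem~\ref{BETA}, and
$$a=\frac d{(m+1)(m+2)(m+3)},\qquad b=-\frac{2d}{(m+1)(m+2)},\qquad c=\frac{2d}{m+1}.$$
\end{prop}

\section{Exact minimization on $\CP^1$}\label{s-sphere}

We prove Theorem~\ref{SPHERE}. In this section $N\ge2$ is fixed, $L=\ocal(N)$, and constants may depend on $N$. The expected numbers of saddles and of maxima differ by the Chern number $N-2$, so it is enough to treat $q=2$.

\subsection{The second variation}
Put $\sigma=2-2/N$, and now let $r=\wt\rho-2/N$, so that $H$ has variance $\sigma-r$. With $\alpha=1+|p|^2$ and $y=(1-w)^2$, formula \eqref{Phi} gives, when $S=p^2$,
$$\pi\Phi_2=\frac2{\sigma-r}\int_0^y(y-x)\Big(\alpha+\frac x{\sigma-r}\Big)^{-3}dx
=\frac{y^2}{\alpha^2\big((\sigma-r)\alpha+y\big)} .$$
By the heat equation for the Gaussian in \eqref{Phi}, the coefficient of $|S|^2$ is found by applying $-\pa_\alpha\pa_\sigma$ to this expression. Thus the quadratic Taylor term of $\pi(\sigma+1)^3\Phi_2$ is
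$$(r-2\sigma w)^2+(2\sigma+1)(\sigma+1)w^2-(3\sigma+1)|S|^2-(3\sigma+2)(\sigma+1)|p|^2 .$$
The linear terms integrate to zero, by the Gauss--Bonnet and Stokes theorems. Using \eqref{bochner} with $\Ric=2-\sigma+r$, we obtain
\begin{equation}\label{var}
\pi(\sigma+1)^3\big(\Nc_{N,2,h}-\Nc_{N,2,h_\FS}\big)
=\int\big[(r-2\sigma w)^2+2\sigma^2w^2-6\sigma^2|p|^2\big]d\wt V+\mathcal E,
\end{equation}
where $|\mathcal E|\le C\int(|r|+|p|+|S|+|W|)^3d\wt V$ when these quantities are small.

Write $h^N=h_\FS^Ne^{-\phi}$ with $\phi$ small in $C^2$, and expand $\phi=\sum\phi_l$ in spherical harmonics. The operator $\Box$ of $N\om_\FS$ has eigenvalues $\la_l=l(l+1)/N$. Constant multiples and automorphisms move $h_\FS^N$ infinitesimally by the harmonics with $l=0$ and $l=1$. By the implicit function theorem we may therefore assume that $\phi_0=\phi_1=0$.

The inner product on sections has weight $e^{-\phi}(1-\Box\phi)$ relative to the Fubini--Study one. Inverting its Gram matrix, we find that in $C^4$
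$$\wt K-NK_\FS=\text{const}+B(1+\Box)\phi+O(\|\phi\|_{H^2}^2).$$
Here $B$ is the Berezin transform, the averaging operator whose kernel is proportional to $\cos^{2N}(\vartheta/2)$ at angular distance $\vartheta$. Its eigenvalues are \cite{Be}
$$B_l=\prod_{j=1}^l\frac{N+1-j}{N+1+j}\in[0,1].$$
Put $\kappa_l=(1+\la_l)B_l$. To first order, for $l\ge2$,
$$\psi_l=-(1-\kappa_l)\phi_l,\qquad w_l=-\la_l\psi_l,\qquad r_l=-\la_l(\la_l-2/N)\kappa_l\phi_l .$$

\subsection{Positivity}
We have $\kappa_1=1$ and
$$\kappa_{l-1}-\kappa_l=\frac{2l(l^2-1)B_{l-1}}{N(N+1+l)} .$$
Summation gives, for $l\ge2$,
\begin{equation}\label{kl}
0<1-\kappa_2\le1-\kappa_l\le\frac{(l-1)l(l+1)(l+2)}{2N^2}=\tfrac12\la_l(\la_l-2/N).
\end{equation}
The right side of \eqref{var} therefore equals
$$\sigma^2\sum_{l\ge2}\big[(y_l+2\la_l)^2+2\la_l^2-6\la_l\big]\|\psi_l\|^2+O\big(\|\phi\|_{C^2}\|\phi\|^2_{H^2}\big),
\qquad y_l=\frac{\la_l(\la_l-2/N)\kappa_l}{\sigma(1-\kappa_l)} .$$

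We claim that each bracket is at least $\la_l^2$. For $\la_l\ge\frac65$ this follows from $y_l\ge0$. For $\la_l\le\frac65$, \eqref{kl} and $\sigma\le2$ give $y_l\ge\kappa_l\ge1-\frac12\la_l^2\ge1-\frac35\la_l$, and
$$\big(1+\tfrac75\la\big)^2+\la^2-6\la=\big(1-\tfrac85\la\big)^2+\tfrac25\la^2>0 .$$
By the lower bound in \eqref{kl}, the sum is at least a positive multiple of $\|\phi\|_{H^2}^2$. It dominates the error when $\|\phi\|_{C^2}$ is small, which proves Theorem~\ref{SPHERE}.\qed

\section{Uniform asymptotics: proof of Theorem \ref{MAIN}}\label{s-asymp}

In this section $N=1$ and $h$ is $\ep$-regular, with $\ep$ small in terms of $m$. All constants depend only on $m$.

The curvature of $\om_h$ at the center of a regular chart is $O(\ep)$, so it is $O(\ep)$ everywhere. In particular $\Ric\ge-\frac12$. The $L^2$ estimate for $\bar\pa$ (see \cite{De}) then gives
\begin{equation}\label{hor}
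\|\sigma-\Pi\sigma\|\le C\|\bar\pa\sigma\|
\end{equation}
for smooth sections $\sigma$ of $L$, where $\Pi$ is the orthogonal projection onto $H^0(M,L)$.

Fix $z_0\in M$ and a regular chart centered there, and let $B_r$ denote the coordinate balls. Put $r_0=\ep^{-1/8}$. Let $\theta$ be the dilate of a fixed radial cutoff, equal to $1$ on $B_{r_0}$ and supported in $B_{2r_0}$. On $\C^m$ define
$$\Box_0=-\sum\pa_j\bar\pa_j,\qquad \eta_0=\theta\eta,\qquad \eta_1=(1+\Box_0)\eta_0,\qquad \rho_0=-\Box_0^2\eta_0 .$$
Then $|D^j\eta_0|\le C\ep|z|^{4-j}$ for $j\le4$. Expanding $e^{-\eta}\det g$ and $\Box\log\det g$, we get
\begin{align}
e^{-K}dV_h&=e^{-|z|^2}\big(1-\eta_1+O(\ep^2(1+|z|)^{12})\big)\,dz&&\text{on }B_{3r_0},\label{weight}\\
\rho_h&=\rho_0+O(\ep^2|z|^2)&&\text{on }B_{r_0}.\label{rho}
\end{align}
In \eqref{weight} the effect of the cutoff is absorbed by the error, because $\ep|z|^8\ge1$ outside $B_{r_0}$.

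\subsection{The Szeg\H o kernel to first order}

\begin{lem}\label{kernel}
The sections of $L$ span all $2$-jets at $z_0$. The functions $\wt K-|z|^2$ and $\psi$ are $O(\ep)$ in $C^4(B_1)$. On $B_1$, up to errors $O(\ep^2)$,
$$\psi=\chi(\Box_0)\rho_0,\qquad \Box_h\psi=\Box_0\chi(\Box_0)\rho_0,\qquad \wt\rho=\kappa(\Box_0)\rho_0 .$$
\end{lem}

\begin{proof}
Let $P(z,\bar z')=\pi^{-m}e^{z\cdot\bar z'}$, and let $|z|,|z'|\le2$. Let $F_z$ be the holomorphic section such that $\langle s,F_z\rangle=f(z)$ for every $s=fe_L\in H^0(M,L)$. Put
$$\sigma_z(\zeta)=\theta(\zeta-z)P(\zeta,\bar z)\,e_L,\qquad P_z=\Pi\sigma_z .$$
By Gaussian decay and \eqref{hor}, $\|P_z-\sigma_z\|=O(\ep^2)$. The mean value inequality then gives
$$\langle P_{z'},F_z\rangle=P(z,\bar z')+O(\ep^2).$$
By \eqref{weight},
$$\langle P_{z'},P_z\rangle=P(z,\bar z')\big(1-J(z,\bar z')\big)+O(\ep^2),$$
where
$$J(z,\bar z')=\pi^{-m}\int e^{-(\zeta-z)\cdot(\bar\zeta-\bar z')}\eta_1(\zeta)\,d\zeta=O(\ep).$$

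For holomorphic $s=fe_L$, averaging over spheres centered at $z$ shows that
$$\int\theta(\zeta-z)f(\zeta)P(z,\bar\zeta)e^{-|\zeta|^2}d\zeta=(1+O(\ep^2))f(z).$$
Since $|f(z)|\le C\|s\|$, \eqref{weight} and the Cauchy--Schwarz inequality yield $\langle s,P_z\rangle=\langle s,\sigma_z\rangle=f(z)+O(\ep)\|s\|$. Thus $\|F_z-P_z\|=O(\ep)$. Expanding $\langle F_{z'}-P_{z'},F_z-P_z\rangle=O(\ep^2)$, we obtain $F=P(1+J)+O(\ep^2)$, that is,
$$\log\pi^mF(z,\bar z')=z\cdot\bar z'+J(z,\bar z')+O(\ep^2).$$

The error is holomorphic in $(z,\bar z')$, so its derivatives are $O(\ep^2)$ on $B_1\times B_1$. The covariance of the $2$-jet at $0$ is therefore within $O(\ep)$ of the nondegenerate one given by $P$. On the diagonal, $J=e^{-\Box_0}\eta_1=\kappa(\Box_0)\eta_0$. Hence, in $C^4(B_1)$,
$$\wt K=|z|^2+\kappa(\Box_0)\eta_0+O(\ep^2),\qquad \psi=(\kappa(\Box_0)-1)\eta_0+O(\ep^2).$$
The lemma follows, because $\kappa-1=-\la^2\chi$ and $\wt\rho=-\Box_0^2\wt K+O(\ep^2)$ on $B_1$.
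\end{proof}

\begin{rem}
The expansion $\chi(\la)=\frac12-\frac13\la+\cdots$ agrees with the terms $\frac12\rho$ and $-\frac13\Box\rho$ that are linear in the curvature in Lu's coefficients \cite{Lu}.
\end{rem}

\subsection{Passing to the Laplacian of $M$}

\begin{lem}\label{transfer}
If $f$ is one of $\chi$, $\la\chi$, $\kappa$, then $\|f(\Box_h)\rho_h-f(\Box_0)\rho_0\|_{L^2(B_1)}=O(\ep^2)$.
\end{lem}

\begin{proof}
Let $\Gamma$ be the boundary of the sector $|\arg(\mu+1)|\le\pi/4$. In this sector $|f(\mu)|\le C/(1+|\mu|)$. By Cauchy's formula it is enough to show that
\begin{equation}\label{res}
\|(\Box_h-\mu)^{-1}\rho_h-u_0\|_{L^2(B_1)}\le C\ep^2/|\mu|,\qquad u_0:=(\Box_0-\mu)^{-1}\rho_0,\quad\mu\in\Gamma .
\end{equation}
On $\Gamma$ we have $|\arg\mu|\ge\pi/4$ and $|\mu|\ge1/\sqrt2$. Integrating $e^{t\mu}e^{-t\Box_0}$ along the appropriate ray $\arg t=\pm3\pi/8$ shows that $(\Box_0-\mu)^{-1}$ is convolution with a kernel of $L^1$ norm at most $C/|\mu|$. Hence $|\mu u_0|\le C\ep$. The identity
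$$u_0=-\big(1+\mu(\Box_0-\mu)^{-1}\big)\Box_0\eta_0$$
gives $|D^2u_0|\le C\ep$, and then $|Du_0|\le C\ep$ by interpolation.

Let $E=(\Box_h-\mu)(\theta u_0)-\rho_h$, a function on $M$, and let $\varrho$ be the distance from $z_0$. On $B_{r_0}$, \eqref{rho} gives
$$E=(\Box_h-\Box_0)u_0+\rho_0-\rho_h=O(\ep^2|z|^2).$$
Elsewhere $E=O(\ep)$ and $\varrho\ge r_0/2$. Thus $|E|\le C\ep^2(1+\varrho)^8$ on all of $M$.

For $\gamma>0$ put $U=e^{-\gamma\varrho}(\Box_h-\mu)^{-1}E$. Since $-4\Box_h$ is the Laplace--Beltrami operator,
$$\int_Me^{-\gamma\varrho}E\,\bar U
=\frac14\int_M(\nabla U+\gamma U\nabla\varrho)\cdot(\nabla\bar U-\gamma\bar U\nabla\varrho)-\mu\|U\|^2 .$$
For $\mu\in\Gamma$ we have $\big|\frac14\|\nabla U\|^2-\mu\|U\|^2\big|\ge C^{-1}(\|\nabla U\|^2+|\mu|\|U\|^2)$. For a small fixed $\gamma$, the terms containing $\nabla\varrho$ can be absorbed, and so $|\mu|\,\|U\|\le C\|e^{-\gamma\varrho}E\|$.

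By Bishop's comparison theorem, $\vol\{\varrho<t\}\le Ct^{2m}e^{C\sqrt\ep\,t}$. Hence $\|e^{-\gamma\varrho}E\|\le C\ep^2$ once $\ep$ is small. On $B_1$ we have $e^{\gamma\varrho}U=u_0-(\Box_h-\mu)^{-1}\rho_h$, and \eqref{res} follows.
\end{proof}

\subsection{Completion of the proof}
By Lemmas~\ref{kernel} and~\ref{transfer}, each of the global functions
$$\psi-\chi(\Box_h)\rho_h,\qquad \Box_h\psi-\Box_h\chi(\Box_h)\rho_h,\qquad \wt\rho-\kappa(\Box_h)\rho_h$$
has $L^2$ norm $O(\ep^2)$ on every geodesic ball of radius $\frac12$. These balls have volume bounded below. Integrating over their centers, we see that the norms in $L^2(M)$ are $O(\ep^2\vol(M)^{1/2})$, where $\vol(M)=\pi^mc_1(L)^m/m!$.

By Lemma~\ref{kernel}, we may apply Lemma~\ref{second} with $\delta=C\ep$. Moreover,
$$\int|p|^2d\wt V=-\int\psi w\,d\wt V,\qquad w=-\Box_h\psi+O(\ep^2),\qquad d\wt V=(1+O(\ep))\,dV_h.$$
Therefore
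$$\Nc_{1,q,h}=T+\int_M\rho_h\,\big(a\kappa^2-b\la\kappa\chi+c\la^2\chi^2-d\la\chi^2\big)(\Box_h)\,\rho_h\,dV_h+O(\ep^3c_1(L)^m).$$
By Proposition~\ref{constants}, the function in parentheses is $aQ_m$.

Apply this to $(L^N,h^N)$. For fixed $h$, we have $Q_m(\Box_h/N)\rho_h=\rho_h+O_h(1/N)$ in $L^2$. The Calabi functional is not constant on $P(M,L)$, for instance when $M$ is an abelian variety. Comparison with \eqref{DSZ} thus shows that
\begin{equation}\label{abeta}
a=\beta_{2q}(m),
\end{equation}
and then that the topological term is $T_q(N)$. This proves Theorem~\ref{MAIN}.\qed

\section{Proof of Theorem \ref{BETA}: the four constants}\label{s-coeff}

In view of \eqref{abeta}, it remains to prove Proposition~\ref{constants}. Let $H$ have the law \eqref{cov} with $R=0$, whose density is proportional to $e^{-\|H\|^2/2}$. Put $Z=t^{-1/2}H$, and write
$$\ical[\varphi]=\pi^{-m}\int_0^\infty t^me^{-t}\,\E\varphi\,dt .$$
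The Taylor expansion of $\Phi_q$ has no term linear in $S$. So $p\otimes p$ does not contribute at second order, and $d=\ical[t\,\mathcal G_q(Z,I)]$. Setting $t=|x|^2$ and rescaling $H$ by $\sqrt2$ gives the stated formula for $d$.

Let $n=m(m+1)/2$ and $k=m+n+1$. Lebesgue measure on $\sym(m,\C)$ induces a constant multiple of $\Delta(x)\,dx$ on the eigenvalues $x_1>\dots>x_m>0$ of $ZZ^*$, where $\Delta=\prod_{i<j}(x_i-x_j)$ \cite{Hua}. Integrating in $t$, we find for functions $\varphi$ of these eigenvalues that
\begin{equation}\label{eig}
\ical[\varphi]=c_0\int\varphi\,\Delta\,\ell^{-k}dx,\qquad
\ical[t\varphi]=c_0k\int\varphi\,\Delta\,\ell^{-k-1}dx,\qquad \ell=1+\tfrac12\sum x_j,
\end{equation}
with $c_0>0$. Put $D=\prod(1-x_j)$ and $D_j=D/(1-x_j)$. The forms of index $q$ correspond to the polyhedron $\Omega$ on which exactly $q-m$ of the $x_j$ are less than~$1$.

\subsection{A measure on degenerate Hessians}
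Regard $\mathcal G_q$ as a function of $(Z,w)$, with $Y=\operatorname{diag}(1-w,1,\dots,1)$ and $w$ small. It is locally Lipschitz. It equals $(-1)^q\det X$ on the region of index $q$, and vanishes elsewhere.

Near a boundary point of this region at which $X$ has corank one, let $\mu$ be the eigenvalue that vanishes, $v$ a unit eigenvector for it, and ${\det}'X$ the product of the other eigenvalues. There $\mathcal G_q=|{\det}'X|\,(\pm\mu)_+$. For a constant vector field $\pa$ we have $\pa\mu=(\pa X)(v)$. Consequently, for constant vector fields $\pa,\pa'$, as distributions,
\begin{equation}\label{dist}
\pa\pa'\mathcal G_q=(-1)^q\,{\bf 1}_{\{\operatorname{index}=q\}}\,\pa\pa'\det X+(\pa X)(v)\,(\pa'X)(v)\,|{\det}'X|\,\delta(\mu),
\end{equation}
where the last term is carried by the boundary of the region.

The set where the corank is at least two adds nothing to \eqref{dist}. Indeed, it has codimension at least two (when $w=0$, two of the $x_j$ equal $1$), and the first derivatives of $\mathcal G_q$ are locally bounded. We may also pair \eqref{dist} with a Gaussian in $Z$ at the single value $w=0$. This is because $\pa_Z\mu\ne0$, and the slices $w={\rm const}$ are related by rescaling $v_1$, so that both sides of the pairing are continuous in $w$.

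Define a ${\rm U}(m)$-invariant positive measure $\nu$ on the boundary, at $w=0$, by
$$\int\varphi\,d\nu=\ical\big[\varphi\,|{\det}'X|\,\delta(\mu)\big].$$
On a face $x_j=1$ of $\Omega$ we have $\mu=\sqrt{x_j}-1$, so $\delta(\mu)=2\delta(x_j-1)$, and $|{\det}'X|=2|D_j|$. The total mass of $\nu$ is therefore
\begin{equation}\label{mass}
|\nu|=4c_0\sum_j\int_{\pa\Omega\cap\{x_j=1\}}|D_j|\,\Delta\,\ell^{-k}.
\end{equation}
The integrand is $O(|x|^{-m-2})$ and the faces have dimension $m-1$. Hence $\int(1+\|Z\|^2)\,d\nu<\infty$, which justifies the integrations in $t$ below.

\begin{lem}\label{lem-abc}
We have
$$a=\frac{3|\nu|}{4m(m+1)(m+2)(m+3)},\qquad b=-\frac{3|\nu|}{2m(m+1)(m+2)},\qquad c=\frac{3|\nu|}{2m(m+1)} .$$
\end{lem}

\begin{proof}
For the test tensor in \eqref{abc}, the entry $\zeta=Z_{11}$ is independent of the others and has variance $\sigma=(2-r)/t$. The heat equation and integration by parts in $\bar\zeta$ give
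$$\pa_\sigma^j\,\E\varphi=\E\big[(\pa_\zeta\pa_{\bar\zeta})^j\varphi\big]=\sigma^{-j}\,\E\big[\zeta^j\pa_\zeta^j\varphi\big].$$
Thus
$$a=\tfrac18\ical[\zeta^2\pa_\zeta^2\mathcal G_q],\qquad b=-\tfrac12\ical[\zeta\,\pa_\zeta\pa_w\mathcal G_q],\qquad
c=\ical\big[(\tfrac12\pa_w^2+\pa_\zeta\pa_{\bar\zeta})\mathcal G_q\big].$$

The variables $\zeta,w$ occur only in the real $2\times2$ block of $X$ belonging to $v_1$, whose determinant is $(1-w)^2-|\zeta|^2$. By Laplace expansion, $\det X$ is, as a function of $(\zeta,w)$, a multiple of this determinant plus an affine function. It is annihilated by each of $\pa_\zeta^2$, $\pa_\zeta\pa_w$ and $\frac12\pa_w^2+\pa_\zeta\pa_{\bar\zeta}$. So only the last term of \eqref{dist} contributes. Since $(\pa_\zeta X)(v)=\frac12v_1^2$ and $(\pa_wX)(v)=|v_1|^2$,
\begin{equation}\label{nuint}
a=\frac1{32}\int\zeta^2v_1^4\,d\nu,\qquad b=-\frac14\int\zeta v_1^2|v_1|^2\,d\nu,\qquad c=\frac34\int|v_1|^4\,d\nu .
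\end{equation}

By invariance of $\nu$, we may replace $\zeta$ by $Z(e,e)=\sum Z_{jl}e_je_l$ and $v_1$ by $v\cdot\bar e$, and average over unit vectors $e\in\C^m$. For a homogeneous holomorphic polynomial $f$ of degree $j$, the reproducing formula for the probability measure on the sphere is
$$\int f(e)\,(v\cdot\bar e)^j\,de=\frac{j!}{m(m+1)\cdots(m+j-1)}\,f(v).$$
We apply it to $Z(e,e)^2$, $Z(e,e)(e\cdot\bar v)$ and $(e\cdot\bar v)^2$, with $j=4,3,2$. A unit null vector of $X$ satisfies $Zv=\bar v$, so $f(v)=1$ in all three cases. Substitution in \eqref{nuint} gives the lemma.
\end{proof}

Lemma~\ref{lem-abc} already shows that $\beta_{2q}(m)>0$.

\subsection{A divergence identity}
The last step is an integration by parts in the eigenvalues, of the kind used in Aomoto's proof of Selberg's formula and, for $q=m$, in \cite{Ba}. Here the boundary term is the quantity we want.

\begin{lem}\label{lem-d}
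We have $d=3|\nu|/(4m)$.
\end{lem}

\begin{proof}
Put $y_j=1/(1-x_j)$, $e_1=\sum y_j$ and $e_2=\sum_{i<j}y_iy_j$. Consider the vector field
$$\mathbf U=\sum_jx_j(e_1+2y_j)\,\pa_{x_j},$$
for which $D\mathbf U$ is polynomial. We have $x_jy_j=y_j-1$ and $(y_i-y_j)/(x_i-x_j)=y_iy_j$, and $\Delta$ is homogeneous of degree $n-m$. Since $y_jD=D_j$ does not involve $x_j$, it follows that
\begin{align*}
\sum_j\pa_{x_j}(x_jy_jD\Delta)&=(e_1+e_2)\,D\Delta,\\
\sum_j\pa_{x_j}(x_je_1D\Delta)&=\Big(ne_1-\sum_{i\ne j}y_i(y_j-1)\Big)D\Delta=\big((n+m-1)e_1-2e_2\big)\,D\Delta .
\end{align*}
Hence $\operatorname{div}(D\Delta\mathbf U)=ke_1D\Delta$. Also $\mathbf U\ell=e_1\ell-m$. Therefore
$$\operatorname{div}\big(|D|\,\Delta\,\ell^{-k}\,\mathbf U\big)=mk\,|D|\,\Delta\,\ell^{-k-1}\qquad\text{on }\Omega .$$

Integrate over $\Omega$. By \eqref{eig}, the right side gives $md/c_0$. There is no flux through the faces $x_i=x_{i+1}$ or $x_m=0$. There is none at infinity, since the field is $O(|x|^{-m-1})$. On a face $x_j=1$, the $j$-th component of $D\mathbf U$ is $3D_j$. The outward flux density there is $3|D_j|\Delta\ell^{-k}$, whichever side of the face $\Omega$ lies on. By \eqref{mass}, $md=\frac34|\nu|$.
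\end{proof}

Lemmas~\ref{lem-abc} and~\ref{lem-d} prove Proposition~\ref{constants}, and with it Theorem~\ref{BETA}.\qed

\begin{rem}
For $m=1$ we have $c_0=1/\pi$ and $|\nu|=32/(27\pi)$ for both indices. This gives $\beta_{21}(1)=\beta_{22}(1)=1/(27\pi)$, as in \cite{DSZ2}.
\end{rem}

\section{Minimizing metrics}\label{s-min}

\subsection{Proof of Corollary \ref{CONJ}}
If two metrics have different Calabi energies, then by \eqref{DSZ} and Theorem~\ref{BETA} the one with smaller energy has strictly smaller $\Nc_{N,q}$ for large $N$. It remains to compare two minimizers $h$ and $h'$.

Both $\om_h$ and $\om_{h'}$ are extremal. By the uniqueness theorem of Berman and Berndtsson \cite{BB}, $\om_{h'}=g^*\om_h$ for some $g$ in the identity component of $\operatorname{Aut}(M)$. By Calabi's structure theorem \cite{Ca}, the Lie algebra of this group is the sum of the $\om_h$-parallel fields and the ideal of fields with a holomorphy potential. The former generate isometries, and the latter lift to $L$. So $g$ can be chosen to lift to $L$. Then $h'$ is a constant multiple of $g^*h$, and the two counts agree for all $N$.\qed

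\subsection{The sign of $Q_m$}

\begin{lem}\label{sign}
We have $Q_1>0$ on $[0,\infty)$, and $Q_m(\frac12)<0$ for $m\ge2$.
\end{lem}

\begin{proof}
Put $y=\kappa/\chi=\la^2(1+\la)/(e^\la-1-\la)>0$. Then
$$Q_m/\chi^2=y^2+2(m+3)\la y+(m+2)(m+3)\la(2\la-m-1).$$
For $m=1$ this is $y^2+8\la y+24\la(\la-1)$, which is positive if $\la\ge1$. If $\la\le1$, then $e^\la-1-\la\le\frac12\la^2(1+\la)$. So $y\ge2$, and the expression is at least $4-8\la+24\la^2>0$.

At $\la=\frac12$, the bound $e^\la-1-\la\ge\frac12\la^2+\frac16\la^3$ gives $y\le\frac{18}7$. For $m\ge2$, then,
$$Q_m/\chi^2\le\Big(\frac{18}7\Big)^2+(m+3)\Big(\frac{18}7-\frac{m(m+2)}2\Big)\le\frac{324}{49}-\frac{50}7<0 .$$
\end{proof}

We shall also use the following consequence of the spectral theorem and the Lipschitz bound on $Q_m$. For any nonnegative self-adjoint operator $\Box$ and any $\la\ge0$,
\begin{equation}\label{quasi}
\|(Q_m(\Box)-Q_m(\la))u\|\le C_m\|(\Box-\la)u\| .
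\end{equation}

\subsection{Proof of Theorem \ref{UNIF}, (i) and (ii)}
By Lemma~\ref{regular}, the error in Theorem~\ref{MAIN} is $O(N^{m-3})$ uniformly on $\bcal$.

If $m=1$, the mean $\bar\rho$ of $\rho_h$ is independent of $h$. Since $Q_1>0$ and $Q_1(0)=1$, the integral in Theorem~\ref{MAIN} is at least $\bar\rho^2\vol(M)$. Equality holds for $h_*$, which has constant curvature. This proves (i).

In case (ii), the functions $\rho_h$, $h\in\bcal$, form a precompact subset of $C^0(M)$. Given $\delta>0$, choose finitely many smooth functions $u_i$ such that each $\rho_h$ is within $\delta$ of one of them. The functions $\Box_hu_i$ are bounded uniformly on $\bcal$. By \eqref{quasi} with $\la=0$,
$$\|(Q_m(\Box_h/N)-1)\rho_h\|\le C\delta+C_\delta/N .$$
So the integral in Theorem~\ref{MAIN} tends to the Calabi functional uniformly on $\bcal$, which proves (ii).\qed

\subsection{Oscillating metrics: proof of Theorems \ref{LEAD} and \ref{UNIF}(iii)}
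Let $m\ge2$ and fix $h\in P(M,L)$. Below, $O(\cdot)$ has constants depending only on $m$, while $o(\cdot)$ refers to $N\to\infty$ with $h$ fixed.

Let $\varrho$ be the $\om_h$-distance from some point. Off this point and its cut locus, which together form a closed null set, $\varrho$ is smooth and $|\nabla\varrho|=1$. Choose a smooth function $\alpha$ with compact support there, such that $0\le\alpha\le1$ and $\int\alpha^2dV_h\ge\frac12\vol(M)$. For $\tau\ge0$ small in terms of $m$, put
$$\varphi_N=\alpha\cos\big(\sqrt{2N}\,\varrho\big),\qquad h_{N,\tau}=h\,e^{-\tau\varphi_N/N}.$$
Since the phase is nonstationary,
\begin{equation}\label{RL}
\int\varphi_N^2\,dV_h\to\frac12\int\alpha^2dV_h,\qquad\int\varphi_N\rho_h\,dV_h\to0 .
\end{equation}

Take $A$-regular charts for $h$, constructed from a finite atlas as in Lemma~\ref{regular}, with $A$ so large that $\om_h$ is within a factor $2$ of the Euclidean form on each of them. Dilate them by $\sqrt N$. For large $N$, the derivatives of $\varphi_N$ of order at most four are $O(1)$ in the dilated charts. At their centers, uniformly,
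$$\Box_0\varphi_N=\tfrac12\varphi_N+o(1),\qquad\Box_0^2\varphi_N=\tfrac14\varphi_N+o(1).$$
The potential of $h_{N,\tau}^N$ is that of $h^N$ plus $\tau\varphi_N$. In particular $\om_{h_{N,\tau}}$ lies between $(1-O(\tau))\om_h$ and $(1+O(\tau))\om_h$. Put $\ep=\tau+A/N$. Lemma~\ref{regular}, with $r=\ep^{-1/2}$ and $\Lambda$ depending only on $m$, shows that $h_{N,\tau}^N$ is $O(\ep)$-regular.

Let $\rho'$, $\Box'$ and $dV'$ belong to $h_{N,\tau}^N$. Computing at the centers of the charts, we find that
\begin{gather*}
\rho'=\frac{\rho_h}N-\frac\tau4\varphi_N+O(\ep^2)+o(\ep),\qquad dV'=(1+O(\tau))N^mdV_h,\\
\Box'\varphi_N=\tfrac12\varphi_N+O(\tau)+o(1),\qquad \Box'\rho_h=o(1).
\end{gather*}
Apply \eqref{quasi} to $\varphi_N$ with $\la=\frac12$, and to $\rho_h$ with $\la=0$. Together with \eqref{RL}, this gives
\begin{multline*}
N^{-m}\int\rho'\,Q_m(\Box')\rho'\,dV'\\
=\frac1{N^2}\int\rho_h^2\,dV_h+\frac{\tau^2}{32}\,Q_m(\tfrac12)\int\alpha^2dV_h+\big(O(\ep^3)+o(\ep^2)\big)\vol(M).
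\end{multline*}
Now apply Theorem~\ref{MAIN} to $h_{N,\tau}$ and to $h$, and subtract. By Theorem~\ref{BETA} and Lemma~\ref{sign}, there is $c_m>0$ such that for every $q$,
\begin{equation}\label{gain}
\Nc_{N,q,h_{N,\tau}}-\Nc_{N,q,h}\le\big(-c_m\tau^2+O(\ep^3)+o(\ep^2)\big)\,c_1(L)^mN^m .
\end{equation}

First fix $\tau>0$, sufficiently small in terms of $m$, and let $h_N=h_{N,\tau}$. Then $\ep\to\tau$, so the factor in parentheses in \eqref{gain} is eventually less than $-\frac12c_m\tau^2$. Also $\varphi_N/N\to0$ in $C^1$, and $\Nc_{N,q,h}\sim n_q(m)c_1(L)^mN^m$. This proves Theorem~\ref{LEAD}.

Next take $h=h_*$ and $\tau=t/N$, with $t>0$ fixed. The $C^4$ norm of $\tau\varphi_N/N$ is at most a constant times $t$, so $h_{N,\tau}\in\bcal$ if $t$ is small. The right side of \eqref{gain} is now $(-c_mt^2+o(1))\,c_1(L)^mN^{m-2}$. This proves Theorem~\ref{UNIF}(iii).\qed

\end{document}
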